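\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]
\newtheorem*{nota}{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tin}{\theta^{\mathrm{in}}}
\newcommand{\dd}{\,\mathrm{d}}

\title[A short proof of uniqueness for SQG]{A short proof of uniqueness for the quasi-geostrophic equation with the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iwabuchi and Okazaki proved that mild solutions of the dissipative surface quasi-geostrophic equation are unique in scale-critical Besov spaces whose regularity index goes down to $-1/2$. We give a short, self-contained proof. All powers $0<\alpha\le 2$ of the dissipation are treated by one estimate, in which the difference of two solutions is measured by a supremum over time and over dyadic blocks. For $3/2<\alpha<2$ the argument also enlarges the end-point class from $B^{-1/2}_{p,p/(p-2)}$ to $B^{-1/2}_{p,2}$.
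\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{SQG}
\begin{cases}
\partial_t\theta+\Lambda^\alpha\theta+\nabla\cdot(u\theta)=0,\quad u=\cR\theta, & t>0,\ x\in\R^2,\\
\theta(0)=\tin,
\end{cases}
\end{equation}
where $0<\alpha\le2$, $\Lambda=(-\Delta)^{1/2}$, $\cR=\nabla^\perp\Lambda^{-1}$ and $\nabla^\perp=(-\partial_2,\partial_1)$. It describes a surface temperature $\theta$ carried by a rapidly rotating fluid with velocity $u$ (see \cite{CMT}).

Smooth solutions are global for $\alpha>1$ \cite{CW} and for $\alpha=1$ \cite{CV,KNV}. Solutions in critical Besov spaces were constructed in \cite{CMZ,HK,WZ}, and they are unique under auxiliary space-time bounds. Without such bounds, uniqueness in $C([0,T];L^{2/(\alpha-1)})$ is due to Ferreira \cite{Fe} for $1<\alpha<2$ and to Iwabuchi and Ueda \cite{IU} for $\alpha=2$. Iwabuchi and Okazaki \cite{IO} then covered every $0<\alpha\le 2$ and reached the regularity $-1/2$. A later preprint of Okazaki \cite{Ok} concerns uniqueness without continuity in time. We know it only through its citation in \cite{Yu} and have not compared our proof with it. Uniqueness fails for rough weak solutions \cite{BSV} and, with a force, in supercritical classes \cite{MS}.

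For the Navier--Stokes equations, the model result is uniqueness in $C([0,T];L^3(\R^3))$ \cite{FLT,Me}. There it fails in Besov spaces of negative regularity \cite{CH,Fu}.

The purpose of this paper is to give a simpler proof of the theorem of \cite{IO}. We first fix the definitions.

\begin{dfn}
Let $\psi\in\cS(\R^2)$ be radial, with $\widehat\psi=1$ for $|\xi|\le1$ and $\widehat\psi=0$ for $|\xi|\ge2$. For $n\in\mathbb Z$ put $\psi_n=2^{2n}\psi(2^n\cdot)$ and $\phi_n=\psi_n-\psi_{n-1}$. The dyadic blocks of $f\in\cS'$ are
\[
f_0=\Delta_0f=\psi*f,\qquad f_j=\Delta_jf=\phi_j*f\quad(j\ge1).
\]
The space $B^s_{p,q}$ is normed by $\|(2^{sj}\|f_j\|_{L^p})_{j\ge0}\|_{\ell^q}$.
\end{dfn}

As in \cite{IO}, the nonlinear term is defined through its symmetric form. Put
\[
N(f,g)=(\cR f)g+(\cR g)f,\qquad u\theta=\tfrac12N(\theta,\theta),
\]
where for rough $f,g$ we set $\Delta_jN(f,g)=\sum_{k,l}\Delta_jN(f_k,g_l)$. By Lemma \ref{product}, this series converges absolutely on $B^{-1/2}_{p,2}$ and gives the continuous extension of the pointwise product. So it agrees with the product of \cite{IO}.

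If $p=\infty$, the Riesz transform of the lowest block means, as usual,
\begin{equation}\label{lowR}
\cR f_0=\sum_{n\le1}(\cR\phi_n)*f_0\quad\text{in }\cS'.
\end{equation}

\begin{dfn}
Let $2\le p\le\infty$, $s=1-\alpha+2/p$ and $B^s_{p,q}\subset B^{-1/2}_{p,2}$. A function $\theta\in C([0,T];B^s_{p,q})$ is a mild solution of \eqref{SQG} if
\begin{equation}\label{mild}
\theta_j(t)=e^{-t\Lambda^\alpha}\tin_j-\int_0^te^{-(t-\tau)\Lambda^\alpha}\nabla\cdot\Delta_j(u\theta)(\tau)\dd\tau
\end{equation}
for all $j\ge0$ and $t\in[0,T]$. For $p=\infty$ it is understood that $\cR\theta_0(t)$ exists and is locally integrable on $[0,T]\times\R^2$, so that the integral has a meaning.
\end{dfn}

Formula \eqref{mild} is the integral equation of \cite{IO} tested against translates of $\psi$ and $\phi_j$. Below, uniqueness means that two mild solutions in the stated class with the same initial datum agree on $[0,T]$.

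\begin{thm}[End-point case]\label{main}
Let $T>0$.
\begin{enumerate}
\item For $3/2<\alpha\le2$ and $p=4/(2\alpha-3)$, uniqueness holds in $C([0,T];B^{-1/2}_{p,2})$.
\item For $\alpha=3/2$ and $\cR(\psi*\tin)\in L^\infty$, uniqueness holds in $C([0,T];B^{-1/2}_{\infty,1})$.
\item For $0<\alpha<3/2$, $\cR(\psi*\tin)\in L^\infty$ and $\lim_{j\to\infty}2^{(1-\alpha)j}\|\tin_j\|_{L^\infty}=0$, uniqueness holds in $C([0,T];B^{1-\alpha}_{\infty,\infty})$.
\end{enumerate}
\end{thm}

\begin{rem}
This is \cite[Theorem 1.1]{IO}, except that part (1) is stated there for $B^{-1/2}_{p,p/(p-2)}$. Since $p\ge4$, that space is contained in $B^{-1/2}_{p,2}$, and strictly so if $\alpha<2$.
\end{rem}

The same proof gives the next statement, which contains \cite[Theorem 1.2]{IO}.

\begin{thm}[Non-end-point case]\label{second}
Let $T>0$, $0<\alpha\le2$, $2\le p<\infty$ and $s=1-\alpha+2/p>-1/2$. If $\lim_{j\to\infty}2^{sj}\|\tin_j\|_{L^p}=0$, then uniqueness holds in $C([0,T];B^s_{p,\infty})$.
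\end{thm}

The proof in \cite{IO} distinguishes four ranges of $\alpha$. It uses Chemin--Lerner spaces, a bilinear multiplier theorem, the generalized Bernstein inequality of \cite{CMZ}, a frequency-localized maximum principle, and several product and commutator theorems. Two observations make all of these unnecessary.

First, in part (1) the difference $w$ of two solutions is more regular than the solutions themselves: it is bounded in $B^{\alpha-2}_{p/2,\infty}$. In this norm the borderline sum over high frequencies becomes a geometric series. The idea of estimating the difference in a better space with summation index $\infty$ comes from Furioli, Lemari\'e-Rieusset and Terraneo \cite{FLT}; see also Meyer \cite{Me}.

Second, for fixed $t$ the function $\tau\mapsto e^{-(t-\tau)\Lambda^\alpha}w_j(\tau)$ solves a pure transport equation with a small source. This handles the drift for all $\alpha$ and all Lebesgue exponents at once. It is a variant of freezing the drift along its flow, a method known from Schauder theory \cite{CMP,HWW}; compare also the Lagrangian argument of \cite{HK}.

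The cancellation in $N$ is the one used in \cite{IU,IO}, and we take it in the commutator form of Resnick \cite{Re} and Marchand \cite{Ma}. The additional hypotheses in the theorems concern only the initial datum, so we also prove that they persist in time (Section \ref{decay} and Appendix \ref{app}). The use of time continuity in Section \ref{decay} is in the spirit of \cite{CS}.

\begin{nota}
We write $\|f\|_p=\|f\|_{L^p}$ and $[f]_p=\|f\|_p+\|\cR f\|_p$. Once $j\ge0$ is fixed,
\[
f_<=\sum_{0\le k\le j-4}f_k,\qquad f_\sim=\sum_{k\ge0,\ |k-j|\le3}f_k .
\]
The spectrum of a function is the support of its Fourier transform.
\end{nota}

\section{Preliminaries}

We use Bernstein's inequalities \cite[Lemmas 2.1 and 2.2]{BCD}. If $f$ has spectrum in $|\xi|\le C2^j$ and $1\le a\le b\le\infty$, then
\[
\|\nabla^nf\|_b\le C2^{j(n+2/a-2/b)}\|f\|_a .
\]
Moreover $[f_j]_a+2^j\|\Lambda^{-1}f_j\|_a\le C\|f_j\|_a$ for $j\ge1$. We also recall that $\cR$ is bounded on $L^a$ for $1<a<\infty$, and that $e^{-t\Lambda^\alpha}$ is a contraction on every $L^a$.

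\begin{lem}\label{heat}
For $j\ge1$, $t\ge0$ and $1\le r\le\infty$,
\begin{equation}\label{kernel}
\big\|(1+2^j|x|)\,e^{-t\Lambda^\alpha}\phi_j\big\|_1\le Ce^{-ct2^{\alpha j}},\qquad
\|e^{-t\Lambda^\alpha}f_j\|_r\le Ce^{-ct2^{\alpha j}}\|f_j\|_r .
\end{equation}
Also,
\begin{equation}\label{lowkernel}
\sum_{n\le1}\big\|(1+|x|)^{1/2}\,e^{-t\Lambda^\alpha}\nabla\cR\phi_n\big\|_1\le C,\qquad
[e^{-t\Lambda^\alpha}\nabla\cdot F_0]_r\le C\|F_0\|_r .
\end{equation}
\end{lem}

\begin{proof}
Let $\widehat\varphi\in C_c^\infty(\R^2\setminus\{0\})$. The derivatives of $e^{-t|\xi|^\alpha}\widehat\varphi$ up to order four are $O(e^{-ct})$, so $|e^{-t\Lambda^\alpha}\varphi|\le Ce^{-ct}(1+|x|)^{-4}$. Rescaling and Young's inequality give \eqref{kernel}. With $\varphi=\nabla\cR\phi_0$, rescaling bounds the $n$-th term in \eqref{lowkernel} by $C2^{n/2}$. The last inequality then follows from \eqref{lowR}.
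\end{proof}

The next lemma expresses the cancellation in the nonlinear term.

\begin{lem}\label{cancel}
If $j,k,l\ge0$, $|k-l|\le6$ and $1/m=1/p+1/r\le1$, then
\[
\|\Delta_jN(f_k,g_l)\|_m\le C2^{j-k}[f_k]_p[g_l]_r .
\]
\end{lem}

\begin{proof}
If $k$ or $l$ is zero, this is H\"older's inequality. Otherwise put $v=\cR f_k$ and $z=\Lambda^{-1}g_l$. On their spectra, $\Lambda$ is convolution with $M_k=2^{3k}M(2^k\cdot)$ for a fixed even $M\in\cS$. With $P_y(x)=v(x)z(x-y)$ we have
\[
N(f_k,g_l)=v\Lambda z-z\Lambda v+\nabla^\perp(zf_k)
=\int M_k(y)\big(P_y-P_y(\cdot+y)\big)\dd y+\nabla^\perp(zf_k).
\]
Now $\|\Delta_j(P_y-P_y(\cdot+y))\|_m\le C2^j|y|\,\|v\|_p\|z\|_r$, and $\int|y||M_k(y)|\dd y=C$. Likewise $\|\Delta_j\nabla^\perp(zf_k)\|_m\le C2^j\|f_k\|_p\|z\|_r$. It remains to use $\|z\|_r\le C2^{-k}\|g_l\|_r$.
\end{proof}

Dropping the pairs $(k,l)$ whose spectra do not meet that of $\Delta_j$, we obtain Bony's decomposition in the form
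\begin{equation}\label{bony}
\begin{gathered}
\Delta_jN(f,g)=\Delta_jN(f_<,g_\sim)+\Delta_jN(f_\sim,g_<)+H_j(f,g),\\
H_j(f,g)=\sum_{k,l\ge j-3,\ |k-l|\le6}\Delta_jN(f_k,g_l).
\end{gathered}
\end{equation}

\begin{lem}\label{product}
Let $2\le p\le\infty$ and $A(f)=\|(2^{-k/2}[f_k]_p)_{k\ge0}\|_{\ell^2}$. If $A(f)$ and $A(g)$ are finite, the series \eqref{bony} converges absolutely in $L^{p/2}$, and
\[
\|\Delta_jN(f,g)\|_{p/2}\le C2^jA(f)A(g).
\]
\end{lem}

\begin{proof}
For the first two terms use $[f_<]_p+[f_\sim]_p\le C2^{j/2}A(f)$ and the same bound for $g$. For $H_j$ use Lemma \ref{cancel} and the Cauchy--Schwarz inequality.
\end{proof}

The last lemma deals with the drift.

\begin{lem}\label{transport}
Let $j\ge1$ and $1\le r\le\infty$. Suppose that $[\theta_<]_\infty$, $[w_\sim]_r$ and $\|G_j\|_r$ are bounded on $[0,T]$, and that
\[
\partial_tw_j+\Lambda^\alpha w_j+\nabla\cdot\Delta_jN(\theta_<,w_\sim)=G_j
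\]
holds in Duhamel form. Then, for $0\le t_0\le t\le T$,
\[
\|w_j(t)\|_r\le Ce^{-c2^{\alpha j}(t-t_0)}\|w_j(t_0)\|_r
+C\int_{t_0}^te^{-c2^{\alpha j}(t-\tau)}\big([\nabla\theta_<]_\infty[w_\sim]_r+\|G_j\|_r\big)\dd\tau .
\]
\end{lem}

\begin{proof}
Fix $t$, and set $v=\cR\theta_<$, $K=e^{-(t-\tau)\Lambda^\alpha}\phi_j$ and
\[
h(\tau)=e^{-(t-\tau)\Lambda^\alpha}w_j(\tau)=K*w_\sim(\tau).
\]
By Duhamel's formula and Bernstein's inequality, $h$ and its spatial derivatives are Lipschitz in $(\tau,x)$. Since $\nabla\cdot N(\theta_<,w_\sim)=v\cdot\nabla w_\sim+\cR w_\sim\cdot\nabla\theta_<$, we find $\partial_\tau h+v\cdot\nabla h=F$, where
\[
F=e^{-(t-\tau)\Lambda^\alpha}G_j-K*(\cR w_\sim\cdot\nabla\theta_<)
+\int K(y)\big(v(x)-v(x-y)\big)\cdot\nabla w_\sim(x-y)\dd y .
\]
The last term has $L^r$ norm at most $\||y|K\|_1\|\nabla v\|_\infty\|\nabla w_\sim\|_r$. Hence \eqref{kernel} gives
\[
\|F(\tau)\|_r\le Ce^{-c2^{\alpha j}(t-\tau)}\big([\nabla\theta_<]_\infty[w_\sim]_r+\|G_j\|_r\big).
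\]
The field $v$ is bounded, uniformly Lipschitz in $x$ and divergence free, so its flow preserves Lebesgue measure. Integrating along the flow gives $\|h(t)\|_r\le\|h(t_0)\|_r+\int_{t_0}^t\|F\|_r\dd\tau$. Finally $h(t)=w_j(t)$, and $h(t_0)$ is bounded by \eqref{kernel}.
\end{proof}

\section{Proof of the theorems}

In every case the solutions lie in $C([0,T];B^s_{p,q})$ with $s=1-\alpha+2/p\ge-1/2$. They also satisfy
\begin{equation}\label{lowbound}
\sup_{0\le t\le T}[\theta_0(t)]_p<\infty .
\end{equation}
This is clear for $p<\infty$, and it is Lemma \ref{lowlem} for $p=\infty$. We shall measure the difference of two solutions in $B^\sigma_{r,\infty}$, with the following exponents.
\begin{equation}\label{table}
\begin{array}{l|c|c|c}
 & r & \sigma & \delta=1+s+\sigma\\ \hline
\text{Theorem \ref{main} (1)} & p/2 & \alpha-2 & 2/p>0\\
\text{Theorem \ref{main} (2)} & p=\infty & -1/2 & 0\\
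\text{Theorem \ref{main} (3) and Theorem \ref{second}} & p & -1/2 & s+1/2>0
\end{array}
\end{equation}
In each row, $r\le p$, $1/p+1/r\le1$ and $\sigma<2/p$.

\subsection{The three interactions}

Let $r\le p$, $1/p+1/r\le1$ and $\delta=1+s+\sigma\ge0$. For two functions $\theta$ and $w$ put
\[
a_k=2^{sk}[\theta_k]_p,\qquad b_k=2^{\sigma k}[w_k]_r,\qquad
\varepsilon_j=\sum_{k\le j}2^{\alpha(k-j)}a_k+\sum_{k>j}2^{\delta(j-k)}a_k .
\]
We use the identity $2/p-s=\alpha-1$ in each of the next three estimates, which hold for all $j\ge0$.

By Bernstein's inequality $[\nabla\theta_k]_\infty\le C2^{\alpha k}a_k$, so
\begin{equation}\label{LH}
[\nabla\theta_<]_\infty[w_\sim]_r\le C2^{(\alpha-\sigma)j}\varepsilon_j\sup_{k\ge j-3}b_k .
\end{equation}
Next we apply Lemma \ref{cancel}, and then Bernstein's inequality from $L^m$ to $L^r$, which costs $2^{2j/p}$:
\begin{equation}\label{HH}
\begin{aligned}
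2^j\|H_j(\theta,w)\|_r&\le C2^{(2+2/p)j}\Big(\sum_{k\ge j-3}2^{-\delta k}a_k\Big)\sup_{k\ge j-3}b_k\\
&\le C2^{(\alpha-\sigma)j}\varepsilon_j\sup_{k\ge j-3}b_k .
\end{aligned}
\end{equation}
Finally let $1/\rho=1/r-1/p$, so that $[w_k]_\rho\le C2^{(2/p-\sigma)k}b_k$. If $\sigma<2/p$, summing over $k\le j-4$ gives
\begin{equation}\label{HL}
2^j\|N(\theta_\sim,w_<)\|_r\le 2^j[\theta_\sim]_p[w_<]_\rho\le C2^{(\alpha-\sigma)j}\varepsilon_j\sup_{k\ge0}b_k .
\end{equation}

\subsection{Decay of the high frequencies}\label{decay}

We claim that every solution $\theta$ in the theorems satisfies, with $\delta$ as in \eqref{table},
\begin{equation}\label{small}
\lim_{j\to\infty}\ \sup_{0\le t\le T}\varepsilon_j(t)=0 .
\end{equation}
The numbers $a_k(t)$ are bounded uniformly in $k$ and $t$, by \eqref{lowbound}. Thus, when $\delta>0$, it is enough to show that $a_k\to0$ uniformly on $[0,T]$.

If $q<\infty$, Dini's theorem shows that $\sum_{k\ge n}a_k(t)^q\to0$ uniformly in $t$. This proves \eqref{small} in parts (1) and (2) of Theorem \ref{main}, because $\delta=0$ occurs only with $q=1$.

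Let $q=\infty$, so that $s>-1/2$. Put $L(t)=\limsup_{k\to\infty}a_k(t)$. Since $\theta\in C([0,T];B^s_{p,\infty})$, the functions $a_k$, $k\ge1$, have a common modulus of continuity $\omega$. Hence $L$ is continuous, and $L(0)=0$ by hypothesis. By \eqref{bony} and the symmetry of $N$,
\[
\Delta_j(u\theta)=\Delta_jN(\theta_<,\theta_\sim)+\tfrac12H_j(\theta,\theta).
\]
We apply Lemma \ref{transport}, \eqref{LH} and \eqref{HH} with $w=\theta$, $r=p$ and $\sigma=s$; in this step $\varepsilon_j$ is formed with the exponent $1+2s>0$. For $0\le t_0<t$ and $j\ge1$ we get
\[
a_j(t)\le Ce^{-c2^{\alpha j}(t-t_0)}a_j(t_0)+C\sup_{t_0\le\tau\le t}\Big(\varepsilon_j(\tau)\sup_{k\ge j-3}a_k(\tau)\Big).
\]
Letting $j\to\infty$ gives $L(t)\le C\big(L(t)+\omega(t-t_0)\big)^2$. Letting $t_0\uparrow t$ gives $L(t)\le CL(t)^2$. So $L$ takes no value in $(0,1/C)$, and therefore $L\equiv0$. By equicontinuity $a_k\to0$ uniformly, which proves \eqref{small}.

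\subsection{The difference of two solutions}

Let $\theta^{(1)}$ and $\theta^{(2)}$ be solutions with the same initial datum. Put $w=\theta^{(1)}-\theta^{(2)}$ and $\theta=(\theta^{(1)}+\theta^{(2)})/2$. Then $\theta$ satisfies \eqref{small}, and
\begin{equation}\label{diff}
w_j(t)=-\int_0^te^{-(t-\tau)\Lambda^\alpha}\nabla\cdot\Delta_jN(\theta,w)(\tau)\dd\tau .
\end{equation}
With $(r,\sigma)$ taken from \eqref{table}, define
\[
W(t)=\sup_{0\le\tau\le t}\ \sup_{k\ge0}\,b_k(\tau).
\]

We first check that $W(T)<\infty$. If $r=p$, this follows from $\sigma\le s$ and \eqref{lowbound}. If $r=p/2$, Lemma \ref{product} gives $\|\Delta_jN(\theta,w)\|_{p/2}\le C2^j$ on $[0,T]$. Then \eqref{diff} and Lemma \ref{heat} give $[w_j(t)]_{p/2}\le C2^{(2-\alpha)j}$ for all $j\ge0$, as required.

For $j\ge1$ we use \eqref{bony} and Lemma \ref{transport} with
\[
G_j=-\nabla\cdot\big(\Delta_jN(\theta_\sim,w_<)+H_j(\theta,w)\big).
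\]
By \eqref{LH}--\eqref{HL},
\[
b_j(t)\le C\int_0^t2^{\alpha j}e^{-c2^{\alpha j}(t-\tau)}\varepsilon_j(\tau)W(\tau)\dd\tau .
\]
For $j=0$ we have $\Delta_0N=H_0$, so \eqref{lowkernel} and \eqref{HH} give $b_0(t)\le C\int_0^t\varepsilon_0W\dd\tau$.

By \eqref{small} there is $J$ such that $b_j(t)\le\frac12W(t)$ for all $j>J$ and all $t\le T$. The finitely many remaining blocks satisfy $b_j(t)\le C_J\int_0^tW\dd\tau$. Hence
\[
W(t)\le\frac12W(t)+C_J\int_0^tW(\tau)\dd\tau,\qquad 0\le t\le T .
\]
Since $W$ is bounded, Gronwall's inequality yields $W\equiv0$. This proves Theorems \ref{main} and \ref{second}. \qed

\appendix
\section{The low frequencies of the velocity}\label{app}

Here we derive \eqref{lowbound} for $p=\infty$ from the hypothesis on the initial datum.

\begin{lem}\label{lowlem}
Let $\theta$ be a mild solution with $p=\infty$, and let $U=\cR\theta_0$. If $U(0)\in L^\infty$, then $U$ is bounded on $[0,T]\times\R^2$.
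\end{lem}

\begin{proof}
Constants may depend on $T$, $\|U(0)\|_\infty$ and $\sup_t\|\theta(t)\|_{B^{-1/2}_{\infty,2}}$. The $n$-th term of \eqref{lowR} is $O(1)$, and its gradient is $O(2^n)$. So the series, which converges in $\cS'$, converges pointwise, and
\begin{equation}\label{osc}
|U(t,x)-U(t,y)|\le C\sum_{n\le1}\min(1,2^n|x-y|)\le C\log(2+|x-y|).
\end{equation}
In particular $U(\cdot,x)\in L^1(0,T)$ for every $x$.

In $\Delta_0(u\theta)=\frac12H_0(\theta,\theta)$, the terms containing $U$ add up to $\psi*(U\sum_{l\le6}\theta_l)$. The sum of the other terms is bounded, by Lemma \ref{cancel} and H\"older's inequality. Hence \eqref{osc} gives
\[
|\Delta_0(u\theta)(\tau,y)|\le C\big(|U(\tau,x)|+\log(2+|x-y|)\big)\qquad\text{for all }x,y .
\]
Convolve \eqref{mild}, for $j=0$, with $\sum_{n_0<n\le1}\cR\phi_n$ and evaluate at $x$. The linear term becomes $e^{-t\Lambda^\alpha}(U(0)-\psi_{n_0}*U(0))$, which is bounded uniformly in $n_0$. The integral is estimated by the last display and \eqref{lowkernel}. Letting $n_0\to-\infty$, we obtain
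\[
|U(t,x)|\le C+C\int_0^t|U(\tau,x)|\dd\tau,
\]
with $C$ independent of $x$. Gronwall's inequality finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BSV} T. Buckmaster, S. Shkoller and V. Vicol, \emph{Nonuniqueness of weak solutions to the SQG equation}, Comm. Pure Appl. Math. \textbf{72} (2019).

\bibitem{CV} L. Caffarelli and A. Vasseur, \emph{Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation}, Ann. of Math. \textbf{171} (2010).

\bibitem{CMP} P.-\'E. Chaudru de Raynal, S. Menozzi and E. Priola, \emph{Schauder estimates for drifted fractional operators in the supercritical case}, arXiv:1902.02616.

\bibitem{CMZ} Q. Chen, C. Miao and Z. Zhang, \emph{A new Bernstein's inequality and the 2D dissipative quasi-geostrophic equation}, Comm. Math. Phys. \textbf{271} (2007).

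\bibitem{CH} A. Cheskidov and H. Hou, \emph{On non-uniqueness of mild solutions and stationary singular solutions to the Navier--Stokes equations}, arXiv:2603.03666.

\bibitem{CS} A. Cheskidov and R. Shvydkoy, \emph{The regularity of weak solutions of the 3D Navier--Stokes equations in $B^{-1}_{\infty,\infty}$}, Arch. Ration. Mech. Anal. \textbf{195} (2010).

\bibitem{CMT} P. Constantin, A. Majda and E. Tabak, \emph{Formation of strong fronts in the 2-D quasigeostrophic thermal active scalar}, Nonlinearity \textbf{7} (1994).

\bibitem{CW} P. Constantin and J. Wu, \emph{Behavior of solutions of 2D quasi-geostrophic equations}, SIAM J. Math. Anal. \textbf{30} (1999).

\bibitem{Fe} L. C. F. Ferreira, \emph{On the uniqueness for sub-critical quasi-geostrophic equations}, Commun. Math. Sci. \textbf{9} (2011).

\bibitem{Fu} M. Fujii, \emph{Sharp non-uniqueness for the Navier--Stokes equations in scaling critical spaces}, arXiv:2602.19846.

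\bibitem{FLT} G. Furioli, P. G. Lemari\'e-Rieusset and E. Terraneo, \emph{Unicit\'e dans $L^3(\R^3)$ et d'autres espaces fonctionnels limites pour Navier--Stokes}, Rev. Mat. Iberoamericana \textbf{16} (2000).

\bibitem{HWW} Z. Hao, Z. Wang and M. Wu, \emph{Schauder's estimates for nonlocal equations with singular L\'evy measures}, arXiv:2002.09887.

\bibitem{HK} T. Hmidi and S. Keraani, \emph{Global solutions of the super-critical 2D quasi-geostrophic equation in Besov spaces}, Adv. Math. \textbf{214} (2007).

\bibitem{IO} T. Iwabuchi and T. Okazaki, \emph{On the uniqueness of the quasi-geostrophic equation with the fractional Laplacian}, arXiv preprint, April 2025.

\bibitem{IU} T. Iwabuchi and R. Ueda, \emph{Remark on the uniqueness of the mild solution of SQG equation}, 2024.

\bibitem{KNV} A. Kiselev, F. Nazarov and A. Volberg, \emph{Global well-posedness for the critical 2D dissipative quasi-geostrophic equation}, Invent. Math. \textbf{167} (2007).

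\bibitem{Ma} F. Marchand, \emph{Existence and regularity of weak solutions to the quasi-geostrophic equations in the spaces $L^p$ or $\dot H^{-1/2}$}, Comm. Math. Phys. \textbf{277} (2008).

\bibitem{MS} F. Mengual and M. Solera, \emph{Sharp nonuniqueness for the forced 2D Navier--Stokes and dissipative SQG equations}, arXiv:2601.00331.

\bibitem{Me} Y. Meyer, \emph{Wavelets, paraproducts, and Navier--Stokes equations}, in: Current Developments in Mathematics, 1996, International Press.

\bibitem{Ok} T. Okazaki, \emph{Uniqueness of the dissipative SQG without time-continuity assumption}, arXiv:2606.13065.

\bibitem{Re} S. Resnick, \emph{Dynamical problems in non-linear advective partial differential equations}, Ph.D. thesis, University of Chicago, 1995.

\bibitem{WZ} H. Wang and Z. Zhang, \emph{A frequency localized maximum principle applied to the 2D quasi-geostrophic equation}, Comm. Math. Phys. \textbf{301} (2011).

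\bibitem{Yu} U. K. Yuzbasioglu, \emph{Uniqueness of Leray solutions to critical dissipative SQG for generic supercritical initial data}, arXiv:2612.15191.

\end{thebibliography}

\end{document}
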